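\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\Ra}{\mathcal R_{\rm add}}
\newcommand{\Rb}{\mathcal R_{\rm bil}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Exact controllability for the Navier--Stokes equations\\ with a localized scalar bilinear control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We control the incompressible Navier--Stokes equations, in dimension two or three, through a term $\alpha u$, where $\alpha$ is a scalar function supported in an arbitrary open set. We prove that, from any nonzero initial state, smooth controls of this kind reach exactly the same nonzero states as smooth vector-valued body forces acting in the same set for the same time. This holds on the torus and in bounded domains with no-slip walls. It follows that, on the torus, any nonzero state can be steered exactly onto any nonzero trajectory in arbitrarily short time. The main tool is a local construction, valid in every dimension, which replaces a body force by a smooth scalar coefficient and leaves the flow unchanged away from the support of the force.
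\end{abstract}
\end{frontmatter}

\section{Introduction}

We study an incompressible viscous fluid in $\Omega$, a flat torus or a bounded domain of dimension $d\in\{2,3\}$, driven by a scalar \textit{bilinear control} $\alpha(t,x)$ that vanishes outside an open set $\omega\subset\Omega$:
\begin{equation}\label{NSb}
\left\{\begin{array}{ll}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=\alpha(t,x)\,u,\quad \dv u=0 &\text{in } Q_T:=(0,T)\times\Omega,\\[1ex]
u=0&\text{on }(0,T)\times\partial\Omega,\\[1ex]
u(0,\cdot)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Such a control can brake or accelerate the fluid, but it cannot choose the direction of the force. We show that it is nevertheless as powerful as an arbitrary force supported in $\omega$, except that it can neither leave nor reach the state of rest.

\subsection{Physical motivations: friction as an actuator}
For $\alpha<0$, the term $\alpha u$ is the Rayleigh friction of geophysical fluid dynamics, or the Brinkman drag of an isotropic porous medium. For $\alpha>0$, it describes an active medium that feeds energy into the flow. Acting on $\alpha$ means changing a parameter of the medium, as one changes the albedo in an energy balance climate model.

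Our results rest on the fact that fine stripes of isotropic friction behave like an anisotropic friction. For $k\in\R^d\setminus\{0\}$, let
$$\Pi_k:=I-\frac{k\otimes k}{|k|^2}.$$
Take a slowly varying flow $U$, a unit vector $\eta$, and $\alpha=\sqrt2\,Nb\cos(N\eta\cdot x)$ with $N$ large. Viscosity and pressure respond with a small shear flow $w\approx\sqrt2\,N^{-1}b\cos(N\eta\cdot x)\,\Pi_\eta U$. The average of $\alpha(U+w)$ is then $b^2\Pi_\eta U$, which in general is not parallel to $U$. Finitely many families of stripes, together with a slowly varying coefficient, produce any force wherever $U\ne0$.

\subsection{Mathematical motivations, contents and structure}
Multiplicative controllability of parabolic equations was developed by Khapalov \cite{K,KB}. Floridia \cite{F} proved approximate controllability between nonnegative states for one-dimensional semilinear degenerate equations. At the end of the introduction of that paper, he proposed to extend the theory to higher dimensions and then to nonlinear parabolic systems, naming those of fluid dynamics.

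The scalar theory has advanced considerably since then. Sign-changing states in one dimension are treated in \cite{CFK,FNT}, and nonnegative states in several dimensions in \cite{F2}. For controls that depend on time only, exact controllability to eigensolutions is studied in \cite{ACU,BD}, and small-time results on the torus are proved in \cite{DPU}. For fluids, multiplicative controls appear in swimming models \cite{KB,CK}, where the aim is to control the position of the swimmer. We know of no earlier result on the bilinear controllability of the velocity field itself.

Much more is known for additive controls. Local exact controllability to trajectories with no-slip walls is proved in \cite{FGIP}. Global results, based on Coron's return method \cite{C}, are due to Coron and Fursikov \cite{CF} on closed surfaces, to Fursikov and Imanuvilov \cite{FI99} on the torus, and to Coron, Marbach and Sueur \cite{CMS} for boundary controls with Navier slip conditions. The work closest to ours is that of Coron and Lissy \cite{CL}. They obtain local null controllability in dimension three with a force that has only one nonzero component. To do so, they convert a full force into a restricted one for the system linearized at a specially built trajectory, using an algebraic method of Gromov \cite{G}.

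We make a conversion of this type for the nonlinear system, for forces of any size, and with a bilinear control as the result (Theorem \ref{T3}). From it we deduce that the bilinear and the additive reachable sets coincide, up to the state of rest (Theorem \ref{T2}). This gives small-time global exact controllability (Theorem \ref{T1}), with no counterpart of the sign conditions of the scalar theory.

Several ideas come from elsewhere. Large oscillating potentials are known to have an effective limit \cite{BLP}, and Brinkman laws with a matrix coefficient arise in homogenization \cite{A}. Writing an error as a sum of squares and removing it by faster and faster oscillations is the scheme of Nash \cite{N1}, brought to fluids by De Lellis and Sz\'ekelyhidi \cite{DS}. The use of smoothing operators follows \cite{N2}. Here each step can be made accurate to infinite order, so the iteration converges in $C^\infty$.

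Section 2 states the results and Section 3 collects facts on well-posedness. Section 4 converts forces into bilinear controls. Section 5 deals with the zeros of the velocity and proves the controllability theorems. The two appendices derive, by known methods, the additive results in the form that we need.

Some questions are left aside. For no-slip walls and a small set $\omega$, Theorem \ref{T2} shows that global bilinear controllability is equivalent to its additive counterpart, a problem raised by J.-L.~Lions, which we do not address. Moreover, our controls are large and take both signs. It would be interesting to describe what can be reached when $\alpha\le0$, or when $|\alpha|$ obeys a prescribed bound.

\section{Problem formulation and main results}

\subsection{Problem formulation}
Let $H$ and $V$ be the closures in $L^2(\Omega)^d$ and $H^1(\Omega)^d$ of the divergence-free fields of $C_c^\infty(\Omega)^d$. We assume the following.
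\begin{enumerate}
\item[(A.1)] $d\in\{2,3\}$, and $\Omega$ is either a torus $\T^d=\R^d/(\ell\mathbb Z)^d$ or a bounded connected open subset of $\R^d$ with $C^\infty$ boundary. On the torus the boundary condition is void.
\item[(A.2)] $\omega\subset\Omega$ is open and nonempty, and $T>0$.
\item[(A.3)] $u_0\in V$ and $u_0\neq0$.
\end{enumerate}
For Theorem \ref{T1} only, we also assume:
\begin{enumerate}
\item[(A.4)] either $\Omega=\T^d$, or $\omega$ contains $\{x\in\Omega:\dist(x,\partial\Omega)<\rho\}$ for some $\rho>0$.
\end{enumerate}
We set
$$E(u,p,\alpha):=u_t-\Delta u+(u\cdot\nabla)u+\nabla p-\alpha u,$$
and we regard \eqref{NSb} as the case $f=0$ of
\begin{equation}\label{NS}
E(u,p,\alpha)=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
\end{equation}
A \textit{strong solution} on $[0,T]$ is a solution in
$$\mathcal H(Q_T):=L^2(0,T;H^2(\Omega)^d)\cap H^1(0,T;H)\cap C([0,T];V).$$
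Whenever we say that a control steers the system to a state, we include the assertion that the strong solution exists up to the final time.

\subsection{Main results}
\begin{defn}
A \textit{trajectory} is a strong solution $\bar u$ of the equations with $\alpha=0$ and $f=0$ on an interval $[T',T]$, where $0\le T'<T$. It is \textit{nonzero} if $\bar u(T)\ne0$. A control $\alpha$ is \textit{piecewise static} if it is independent of $t$ on each interval of a finite partition of $[0,T]$.
\end{defn}

\begin{defn}
$\Rb(u_0,T)$ is the set of states $u(T)$ to which \eqref{NSb} is steered by controls $\alpha\in C_c^\infty((0,T)\times\omega)$. Likewise, $\Ra(u_0,T)$ is the set of states to which \eqref{NS}, with $\alpha=0$, is steered by forces $f\in C_c^\infty((0,T)\times\omega)^d$.
\end{defn}

\begin{thm}\label{T1}
Assume (A.1)--(A.4).
\begin{enumerate}
\item[(i)] For every nonzero trajectory $\bar u$, there is a control $\alpha\in C^\infty_c((0,T)\times\omega)$ that steers \eqref{NSb} to $u(T)=\bar u(T)$.
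\item[(ii)] For every $u_d\in V$ and $\varepsilon>0$, there is a bounded piecewise static control, supported in $\omega$, that steers \eqref{NSb} to a state with $\|u(T)-u_d\|_V<\varepsilon$.
\end{enumerate}
\end{thm}

This follows from a description of the reachable set that needs no geometric condition.

\begin{thm}\label{T2}
Assume (A.1)--(A.3). Then
$$\Rb(u_0,T)=\Ra(u_0,T)\setminus\{0\}.$$
Moreover, the closure of $\Rb(u_0,T)$ in $V$ contains every state to which \eqref{NS}, with $\alpha=0$, is steered by a force in $L^2((0,T)\times\omega)^d$.
\end{thm}

\begin{cor}\label{Cloc}
Assume (A.1)--(A.2), and let $\bar u$ be a nonzero trajectory on $[0,T]$. Then $\bar u(T)\in\Rb(u_0,T)$ for every $u_0$ close enough to $\bar u(0)$ in $V$.
\end{cor}

The core of the paper is the next theorem, which involves no boundary condition.

\begin{thm}\label{T3}
Let $d\ge2$ be arbitrary, and let $O$ be an open subset of $\R\times\R^d$ or of $\R\times\T^d$. Let $v$ be a smooth vector field and $q,\gamma$ smooth functions on $O$. Let $f\in C_c^\infty(O)^d$, and suppose that $v$ has no zero on $\supp f$. Then, for every $\varepsilon>0$, there are $w\in C_c^\infty(O)^d$ and $\pi,\beta\in C_c^\infty(O)$ such that $\dv w=0$, $|w|<\varepsilon$ and
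$$E(v+w,\,q+\pi,\,\gamma+\beta)=E(v,q,\gamma)-f\qquad\text{in } O.$$
\end{thm}

In particular, suppose that $v$ solves the Navier--Stokes equations with force $f$. Then $u=v+w$ solves them with the bilinear control $\beta$ and no force, and $u=v$ outside a neighborhood of $\supp f$ that we may prescribe.

\begin{rem}
The state of rest has to be excluded. If $u_0=0$, the solution of \eqref{NSb} is zero, and if $u_0\ne0$ it never becomes zero, by (W.4) below.
\end{rem}

\begin{rem}
The pressure is essential. If the pressure and the constraint $\dv u=0$ are removed from \eqref{NSb}, each component of $u$ solves a scalar linear parabolic equation. A component that is initially nonnegative then stays nonnegative for every $\alpha$.
\end{rem}

\section{Well-posedness for nonlinear problems}

\subsection{Strong solutions}
Let $P$ be the orthogonal projection of $L^2(\Omega)^d$ onto $H$, and let $A=-P\Delta$ be the Stokes operator. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Omega)^d$. We use the following classical facts.
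\begin{enumerate}
\item[(W.1)] Strong solutions of \eqref{NS} are unique and exist for a short time. The data $(u_0,f,\alpha)$ with a strong solution on $[0,T]$ form an open subset of $V\times L^2(Q_T)^d\times L^\infty(Q_T)$, on which the solution depends continuously on them in $\mathcal H(Q_T)$ \cite{Te}.
\item[(W.2)] If $f$ and $\alpha$ are smooth, a strong solution and its pressure are smooth on $(0,T]\times\overline\Omega$. For $t_0>0$, the derivatives of $u$ on $[t_0,T]\times\overline\Omega$ are bounded in terms of $\|u\|_{\mathcal H(Q_T)}$ and of bounds on the derivatives of $f$ and $\alpha$ \cite{He,Te}.
\item[(W.3)] In an open time interval on which $f=0$ and $\alpha=0$, the field $u(t,\cdot)$ is real analytic in $\Omega$ \cite{Ka}. So if $u(t)\ne0$, then $u(t)$ does not vanish identically on $\omega$.
\item[(W.4)] If a strong solution of \eqref{NSb} satisfies $u(T)=0$, then $u_0=0$. This is backward uniqueness \cite{BT}, which applies because $\|u_t+Au\|\le m(t)\|u\|_V$ with $m\in L^2(0,T)$.
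\end{enumerate}

\subsection{A truncated problem}
Fix an interval $[t_0,t_1]$ and an exponent $p>d+2$, and put
$$W_p:=L^p(t_0,t_1;W^{2,p}(\Omega)^d)\cap W^{1,p}(t_0,t_1;L^p(\Omega)^d),\qquad \mathcal C:=C([t_0,t_1];C^1(\overline\Omega)^d).$$
The embedding $W_p\subset\mathcal C$ is compact. Maximal regularity for the Stokes system \cite{So} gives:
\begin{enumerate}
\item[(W.5)] For $b\in L^\infty$, $F\in L^p$ and $y_0\in V\cap C^\infty(\overline\Omega)^d$, the problem $y_t+Ay+P(b\cdot\nabla)y=PF$, $y(t_0)=y_0$, has a unique solution in $W_p$. Its norm is bounded in terms of $\|b\|_{L^\infty}$, $\|F\|_{L^p}$ and $y_0$.
\end{enumerate}

\begin{lem}\label{trunc}
Let $\varrho:\R^d\to\R^d$ be bounded and Lipschitz, and let $y_0$ be as in (W.5). For $F\in L^p$, the problem
\begin{equation}\label{eqtrunc}
u_t+Au+P(\varrho(u)\cdot\nabla)u=PF,\qquad u(t_0)=y_0,
\end{equation}
has a unique solution $\mathcal S(F)\in W_p$. If $F_n\rightharpoonup F$ weakly in $L^p$, then $\mathcal S(F_n)\to\mathcal S(F)$ in $\mathcal C$.
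\end{lem}
\begin{proof}
Existence follows from (W.5) and Schauder's theorem in $\mathcal C$. Solutions have bounded gradients, so the $L^2$ energy estimate for a difference gives uniqueness. By (W.5), the sequence $\mathcal S(F_n)$ is bounded in $W_p$, hence relatively compact in $\mathcal C$. Each of its limit points solves \eqref{eqtrunc}.
\end{proof}

\section{From additive to bilinear controls}

In this section $d\ge2$ is arbitrary and functions are defined on $\R^{1+d}$. We write $\|\cdot\|_j$ for the supremum norm of all space-time derivatives of order at most $j$, and $K^r$ for the closed $r$-neighborhood of a compact set $K$. By mollifying an indicator function, one finds a cutoff equal to $1$ on $K^r$ and supported in $K^{r+s}$, $0<s\le1$, with $\|\cdot\|_j\le C_js^{-j}$ and $C_j$ independent of $K$ and $r$.

\subsection{Some useful lemmas}
Let $\eta_1,\dots,\eta_{d^2}$ be the unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\eta_l\otimes\eta_l$ span the symmetric matrices, and their sum is $d\,I$.

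\begin{lem}\label{geom}
Let $U,r$ be smooth vector fields and let $\chi\in C_c^\infty(\R^{1+d})$. Suppose that $\chi=1$ on $\supp r$ and $|U|\ge c_0>0$ on $\supp\chi$. Then there are smooth functions $c,b_1,\dots,b_{d^2}$, supported in $\supp\chi$, such that
$$cU+\sum_lb_l^2\,\Pi_{\eta_l}U=r .$$
Their norms $\|\cdot\|_j$ are bounded in terms of $c_0$, $\|U\|_j$, $\|r\|_j$ and $\|\chi\|_j$.
\end{lem}
\begin{proof}
The matrix $G=\sum_l(\eta_l\cdot U)^2\eta_l\otimes\eta_l$ is positive definite where $U\neq0$. Indeed, $y\cdot Gy=0$ means that $(\eta_l\cdot U)(\eta_l\cdot y)=0$ for all $l$. This gives $U\otimes y+y\otimes U=0$, hence $y=0$.

Put $m_l=(\eta_l\cdot U)(\eta_l\cdot G^{-1}r)$, extended by zero outside $\supp r$. Then $\sum_lm_l(\eta_l\otimes\eta_l)U=r$. Let $B=1+\max_l\|m_l\|_0$ and $b_l=\chi\sqrt{B-m_l}$. Since $b_l^2=B\chi^2-m_l$, we have
$$\sum_lb_l^2\,\Pi_{\eta_l}U=\Big(\sum_lb_l^2-dB\chi^2\Big)U+r.$$
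It remains to take $c=dB\chi^2-\sum_lb_l^2$.
\end{proof}

The next lemma solves a rescaled version of our problem up to an error of infinite order.

\begin{lem}\label{wkb}
Fix $c_0>0$ and a sequence $(M_j)_{j\ge0}$. Let $K$ be compact and $\kappa,\delta\in(0,1]$. Let $U,g$ be smooth vector fields and $\gamma$ a smooth function, with
$$\|U\|_j+\|g\|_j+\|\gamma\|_j\le M_j\ \text{ for all } j,\qquad \supp g\subset K,\qquad |U|\ge c_0\ \text{ on }K^1 .$$
For $X=(w,\pi,\beta)$, set
$$R(X):=\delta^2g+\kappa\big(w_t+(U\cdot\nabla)w+(w\cdot\nabla)U+(w\cdot\nabla)w\big)-\Delta w+\nabla\pi-\gamma w-\beta(U+w).$$
Then, for every $N\ge2$, there is a smooth $X$ supported in $K^1$ such that $\dv w=0$ and
\begin{equation}\label{wkbest}
\|w\|_0\le C\delta N^{-1},\qquad \|X\|_j\le C_j\,\delta N^{j+1},\qquad\|R(X)\|_0\le C_jN^{-j}\qquad\text{for all } j\ge0.
\end{equation}
The constants depend only on $j$, $d$, $c_0$ and the sequence $(M_i)$.
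\end{lem}

\begin{proof}
No constant below depends on $N$, $K$, $\kappa$, $\delta$, or the particular $U,g,\gamma$.

\smallskip
\noindent\textbf{STEP 1. Oscillating sums.}
For $m\in\R$, we write $h\in\W^m$ if $h$ is given as a real sum
$$h=\sum_kh_k(t,x)\,e^{\mathrm iNk\cdot x},\qquad \|h_k\|_j\le C_j\delta N^m\ \ (k\ne0),\qquad\|h_0\|_j\le C_j\delta^2N^m,\qquad j\ge0 .$$
The \textit{frequencies} $k$ range over a finite subset of $\R^d$ that is independent of $N$ and of the data. The coefficients may depend on $N$. We call $m$ the \textit{order} and $h_0$ the \textit{mean}. Sums are multiplied and differentiated term by term, and statements about supports refer to all the coefficients.

Orders add in a product, since $\delta\le1$. A space derivative raises the order by one. The order and the frequencies are preserved by $\partial_t$ and by multiplication by $\kappa$, $U$, $\nabla U$ or $\gamma$.

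For a vector field $h\in\W^m$ with zero mean, define $\mathcal Gh=(w',\pi')$ by
$$w'_j=\sum_{k}\sum_{i=1}^d\partial_{x_i}\Big(\frac{k_ih_{k,j}-k_jh_{k,i}}{\mathrm iN^3|k|^4}\,e^{\mathrm iNk\cdot x}\Big),\qquad
\pi'=\sum_k\frac{k\cdot h_k}{\mathrm iN|k|^2}\,e^{\mathrm iNk\cdot x}.$$
These sums are real, and they enlarge neither the support nor the set of frequencies. By antisymmetry, $\dv w'=0$. Moreover $w'\in\W^{m-2}$, $\pi'\in\W^{m-1}$, and
\begin{equation}\label{param}
w'-\sum_k\frac{\Pi_kh_k}{N^2|k|^2}\,e^{\mathrm iNk\cdot x}\in\W^{m-3},\qquad -\Delta w'+\nabla\pi'-h\in\W^{m-1}.
\end{equation}

Now let $X=(w,\pi,\beta)$ with $w\in\W^{-1}$ and $\beta\in\W^1$. For any $X'=(w',\pi',\beta')$,
\begin{equation}\label{incr}
R(X+X')=R(X)+L_X(w',\pi')-\beta'(U+w)+\kappa(w'\cdot\nabla)w'-\beta'w',
\end{equation}
where
$$L_X(w',\pi')=-\Delta w'+\nabla\pi'+\kappa\big(w'_t+((U+w)\cdot\nabla)w'+(w'\cdot\nabla)(U+w)\big)-(\gamma+\beta)w'.$$
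All the terms of $L_X$ after the first two raise the order of $w'$ by at most one. Hence, by \eqref{param},
\begin{equation}\label{inv}
h-L_X\mathcal Gh\in\W^{m-1}\qquad\text{for every $h\in\W^m$ with zero mean.}
\end{equation}

\noindent\textbf{STEP 2. Gaining one order.}
For $\sigma=0,1,2,\dots$ and $1\le l\le d^2$, choose a positive multiple $\xi_{\sigma,l}$ of $\eta_l$, so that all these vectors are linearly independent over $\mathbb Q$. This is possible because each choice has only to avoid a countable set. Let $\Gamma_\sigma$ be the additive group generated by the $\xi_{s,l}$ with $s<\sigma$.

We construct by induction $X_\sigma=(w,\pi,\beta)\in\W^{-1}\times\W^0\times\W^1$, with $\dv w=0$, with frequencies in $\Gamma_\sigma$ and support in $K^{1-2^{-\sigma}}$, such that
\begin{equation}\label{ind}
R(X_\sigma)\in\W^{-\sigma},\qquad X_{\sigma+1}-X_\sigma\in\W^{-1-\sigma/2}\times\W^{-\sigma/2}\times\W^{1-\sigma/2}.
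\end{equation}
We start from $X_0=0$, for which $R(X_0)=\delta^2g\in\W^0$.

Suppose that $X_\sigma=(w,\pi,\beta)$ is known, and write $\xi_l=\xi_{\sigma,l}$. The mean of $R(X_\sigma)$ is $\delta^2N^{-\sigma}r$, where $\|r\|_j\le C_j$ and $\supp r\subset K^{1-2^{-\sigma}}$. Let $c,b_l$ be given by Lemma \ref{geom}, with a cutoff supported in $K^{1-2^{-\sigma-1}}$, and set
$$\beta_1=\sqrt2\,\delta N^{1-\sigma/2}\sum_l|\xi_l|\,b_l\cos(N\xi_l\cdot x),\qquad \beta_2=\delta^2N^{-\sigma}c .$$
The field $h^0=\beta_1(U+w)$ belongs to $\W^{1-\sigma/2}$. Its frequencies lie in the set $\bigcup_l(\pm\xi_l+\Gamma_\sigma)$, which does not contain $0$ and is invariant under translations by $\Gamma_\sigma$. We may therefore define
$$h^{i+1}=h^i-L_{X_\sigma}\mathcal Gh^i,\qquad (w_1,\pi_1)=\sum_{i=0}^{\sigma+1}\mathcal Gh^i,$$
because every $h^i$ has its frequencies in that set, and so has zero mean. By \eqref{inv}, $h^i\in\W^{1-\sigma/2-i}$. Thus
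$$L_{X_\sigma}(w_1,\pi_1)-\beta_1(U+w)=-h^{\sigma+2}\in\W^{-\sigma-1}.$$
By \eqref{param},
$$w_1-\sqrt2\,\delta N^{-1-\sigma/2}\sum_l|\xi_l|^{-1}b_l\cos(N\xi_l\cdot x)\,\Pi_{\eta_l}U\in\W^{-2-\sigma/2}.$$
Hence $\beta_1w_1\in\W^{-\sigma}$, and its mean equals $\delta^2N^{-\sigma}\sum_lb_l^2\,\Pi_{\eta_l}U$ modulo $\W^{-\sigma-1}$.

Let $Y=X_\sigma+(w_1,\pi_1,\beta_1+\beta_2)$. The terms $(w_1\cdot\nabla)w_1$, $\beta_2w$ and $\beta_2w_1$ belong to $\W^{-\sigma-1}$. So \eqref{incr} gives
$$R(Y)=R(X_\sigma)-\beta_2U-\beta_1w_1\quad\text{modulo }\W^{-\sigma-1}.$$
By the choice of $c$ and $b_l$, the mean of $R(Y)$ belongs to $\W^{-\sigma-1}$. Let $h^*\in\W^{-\sigma}$ be $R(Y)$ minus its mean, and put
$$(w_2,\pi_2)=-\mathcal Gh^*,\qquad X_{\sigma+1}=Y+(w_2,\pi_2,0).$$
We have $(w_2\cdot\nabla)w_2\in\W^{-2\sigma-3}$. Applying \eqref{incr} and \eqref{inv} at $Y$, we find $R(X_{\sigma+1})\in\W^{-\sigma-1}$. The other required properties hold by construction.

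\smallskip
\noindent\textbf{STEP 3. Choosing the order in terms of $N$.}
Let $w^{(\sigma)}$ be the first component of $X_\sigma$. By \eqref{ind}, there are constants $C_{\sigma,j}$ such that
\begin{gather*}
\|w^{(\sigma+1)}-w^{(\sigma)}\|_0\le C_{\sigma,0}\,\delta N^{-1-\sigma/2},\qquad
\|X_{\sigma+1}-X_\sigma\|_j\le C_{\sigma,j}\,\delta N^{j+1-\sigma/2},\\
\|R(X_{\sigma+1})\|_0\le C_{\sigma,0}\,N^{-\sigma-1}.
\end{gather*}
Choose $2=N_0<N_1<\dots$, tending to infinity, with $N_\sigma^{1/4}\ge\max_{j\le\sigma}C_{\sigma,j}$ for $\sigma\ge1$. For $N_\sigma\le N<N_{\sigma+1}$, take $X=X_{\sigma+1}$.

If $\max\{j,1\}\le s\le\sigma$, then $C_{s,j}N^{-s/2}\le2^{1/4-s/2}$. So $\sum_{s\le\sigma}C_{s,j}N^{-s/2}$ is bounded in terms of $j$, which proves the first two estimates in \eqref{wkbest}. If $\sigma\ge\max\{j,1\}$, then $\|R(X)\|_0\le N^{-j}$. The finitely many other values of $\sigma$ correspond to a bounded range of $N$, so the third estimate holds as well.
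\end{proof}

\subsection{Proof of the conversion theorem}
\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{STEP 1. Setting.}
We may assume that $O\subset\R^{1+d}$. On the torus, we split $f$ by a partition of unity and remove the pieces one after the other. At each stage we take $w$ so small that the velocity still has no zero on $\supp f$.

Let $K=\supp f$. Choose $\rho,c_0>0$ such that $K^\rho\subset O$ and $|v|\ge3c_0$ on $K^\rho$. Multiplying $v$ and $\gamma$ by a cutoff equal to $1$ near $K^\rho$, we may assume that they are smooth and compactly supported in $\R^{1+d}$. For $X=(w,\pi,\beta)$, put
$$D(u,\alpha;X)=w_t+(u\cdot\nabla)w+(w\cdot\nabla)u+(w\cdot\nabla)w-\Delta w+\nabla\pi-\alpha w-\beta(u+w).$$
This is the change in $E(u,p,\alpha)$ caused by adding $X$. We must solve $f+D(v,\gamma;X)=0$, with $X$ supported in $K^\rho$.

Let $S_\mu$ be the convolution with $\mu^{1+d}\phi(\mu\,\cdot)$, where $\phi$ is a real Schwartz function whose Fourier transform equals $1$ near the origin. For $\mu\ge1$,
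\begin{equation}\label{smooth}
\|S_\mu h\|_j\le C_j\mu^j\|h\|_0,\qquad \|h-S_\mu h\|_1\le C_j\mu^{-j}\|h\|_{j+1}.
\end{equation}
Let $\mu_0$ be large, $\mu_{n+1}=\mu_n^3$, and $\rho_n=2\sum_{i<n}\mu_i^{-1}<\rho$. Starting from $X_0=0$, we construct smooth $X_n=(w_n,\pi_n,\beta_n)$, supported in $K^{\rho_n}$, with $\dv w_n=0$. We write
$$u_n=v+w_n,\qquad\alpha_n=\gamma+\beta_n,\qquad f_n=f+D(v,\gamma;X_n).$$
Note that $f_n$ is also supported in $K^{\rho_n}$. We shall have
\begin{equation}\label{H}
\|f_n\|_0\le\mu_n^2,\qquad\|w_{n+1}-w_n\|_0\le C\mu_n^{-1},\qquad\|X_{n+1}-X_n\|_j\le C_j\|f_n\|_0^{1/2}\mu_n^{2j+2}.
\end{equation}
Here and below, the constants are independent of $n$ and of $\mu_0$.

\smallskip
\noindent\textbf{STEP 2. The inductive step.}
Suppose that $X_0,\dots,X_n$ are known, that \eqref{H} holds for the indices below $n$, and that $\|f_n\|_0\le\mu_n^2$. For $n=0$ this only requires $\mu_0$ to be large. If $f_n=0$, we stop.

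Write $\mu=\mu_n$. For $n\ge1$, \eqref{H} gives $\|X_n\|_j\le C_j\mu_{n-1}^{2j+3}$. By the Leibniz rule, for every $n\geq0$,
$$\|u_n\|_j+\|\alpha_n\|_j+\|f_n\|_j\le C_j\,\mu^{2j/3+3}.$$
Since $2/3<1$, the second estimate in \eqref{smooth} yields
\begin{equation}\label{mollerr}
\|u_n-S_\mu u_n\|_1+\|\alpha_n-S_\mu\alpha_n\|_1+\|f_n-S_\mu f_n\|_1\le C_k\mu^{-k}\qquad\text{for every }k .
\end{equation}
We also have $\|w_n\|_0\le C\mu_0^{-1}$ and $\|\alpha_n\|_0\le C\mu$. So, for large $\mu_0$,
\begin{equation}\label{bounds}
\|w_n\|_0\le\min\{c_0,\varepsilon/2\},\qquad\|\alpha_n\|_0\le\mu^2,\qquad|S_\mu u_n|\ge c_0\ \text{ on }K^\rho.
\end{equation}

Let $\chi$ be a cutoff equal to $1$ on $K^{\rho_n}$, supported in $K^{\rho_n+1/\mu}$, with $\|\chi\|_j\le C_j\mu^j$. With $z=(t,x)$, define
$$U(z)=(S_\mu u_n)(z/\mu),\qquad\tilde\gamma(z)=\mu^{-2}(S_\mu\alpha_n)(z/\mu),\qquad g(z)=\|f_n\|_0^{-1}(\chi S_\mu f_n)(z/\mu).$$
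By \eqref{smooth} and \eqref{bounds}, these functions satisfy the hypotheses of Lemma \ref{wkb} for the compact set $\mu K^{\rho_n+1/\mu}$, with a sequence $(M_j)$ that depends only on $\|v\|_0$ and $c_0$. In particular, the constants of that lemma are fixed before $\mu_0$ is chosen.

We apply the lemma with $N=\mu$, $\kappa=\mu^{-1}$ and $\delta=\mu^{-1}\|f_n\|_0^{1/2}\le1$, and obtain $X=(w,\pi,\beta)$. Put
$$X'(z)=\big(w(\mu z),\ \mu\pi(\mu z),\ \mu^2\beta(\mu z)\big),\qquad X_{n+1}=X_n+X'.$$
Then $X'$ is supported in $K^{\rho_{n+1}}$, and \eqref{wkbest} gives the last two estimates in \eqref{H}. The scaling was chosen so that
$$\chi S_\mu f_n+D(S_\mu u_n,S_\mu\alpha_n;X')=\mu^2R(X)(\mu\,\cdot).$$
Since $f_{n+1}=f_n+D(u_n,\alpha_n;X')$ and $f_n=\chi f_n$, it follows that
$$\|f_{n+1}\|_0\le\mu^2\|R(X)\|_0+C\|f_n-S_\mu f_n\|_0+C\big(\|u_n-S_\mu u_n\|_1+\|\alpha_n-S_\mu\alpha_n\|_0\big)\|X'\|_1 .$$
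Now $\|X'\|_1\le C\mu^5$. Hence \eqref{wkbest} and \eqref{mollerr} give
\begin{equation}\label{fast}
\|f_{n+1}\|_0\le C_k\,\mu_n^{-k}\qquad\text{for every }k.
\end{equation}
In particular $\|f_{n+1}\|_0\le\mu_{n+1}^2$ for large $\mu_0$, which closes the induction.

\smallskip
\noindent\textbf{STEP 3. Convergence.}
By \eqref{H} and \eqref{fast}, $\|X_{n+1}-X_n\|_j\le C_j\mu_n^{-1}$ for all $n\ge1$ and all $j$. So $X_n$ converges in $C^\infty$ to some $X=(w,\pi,\beta)$ supported in $K^\rho$, with $\dv w=0$ and $|w|<\varepsilon$. As $f_n\to0$, we have $f+D(v,\gamma;X)=0$.
\end{proof}

\section{Controllability of nonlinear problems}

\subsection{Some useful lemmas}
A strong solution $v$ of \eqref{NS} on $[0,t_1]$, with $\alpha=0$ and $f\in C_c^\infty((0,t_1)\times\omega)^d$, is called \textit{admissible} if $v$ has no zero on $\supp f$. By (W.2), Theorem \ref{T3} applies to such a solution, with $O=(0,t_1)\times\omega$ and $\gamma=0$. It changes neither the boundary values nor the initial and final states. Thus
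\begin{equation}\label{adm}
v\text{ admissible on }[0,t_1]\quad\Longrightarrow\quad v(t_1)\in\Rb(u_0,t_1).
\end{equation}

A general forced solution may vanish on large parts of $\supp f$. To deal with this, we switch the force off where the velocity is small, and we shake the fluid in a ball where it is not. The pressure carries the shaking instantly to the whole domain, which makes the set of zeros small.

\begin{lem}\label{zeros}
Assume (A.1)--(A.3) and let $t_1>0$. Every element of $\Ra(u_0,t_1)$ is a limit in $V$ of final states of admissible solutions on $[0,t_1]$ that start from $u_0$.
\end{lem}
\begin{proof}
Let $v$ be a strong solution with force $f\in C_c^\infty((0,t_1)\times\omega)^d$.

\smallskip
\noindent\textbf{STEP 1. A reduction.}
Take $t_0>0$ so small that $v(t_0)\ne0$ and $f=0$ for $t\le2t_0<t_1$. By (W.3), $v(t_0)|_\omega\ne0$. We keep $v$ on $[0,t_0]$ and work on $[t_0,t_1]$, where $v$ is smooth.

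Let $\mathcal Z$ be a two-dimensional space of divergence-free fields in $C_c^\infty(\omega)^d$, and let $P_{\mathcal Z}$ be the orthogonal projection onto it. For $\zeta\in\mathcal Z$, the field $v+(t-t_0)\zeta$ solves the equations with a smooth force compactly supported in $[t_0,t_1]\times\omega$. If it vanishes on $\omega$ at some time $t>t_0$, then $\zeta=-P_{\mathcal Z}v(t)/(t-t_0)$. Such $\zeta$ lie on a smooth curve, which has measure zero in $\mathcal Z$. Taking $\zeta$ small and off this curve, we may assume that
$$v(t)|_\omega\neq0\qquad\text{for all }t\in[t_0,t_1].$$
The force, still denoted by $f$, need no longer vanish at $t_0$ and $t_1$.

\smallskip
\noindent\textbf{STEP 2. The shaking force.}
Divide $[t_0,t_1]$ into finitely many intervals $I_i$, and choose small balls $B_i$ with $\overline B_i\subset\omega$, so that $v$ has no zero on $\overline I_i\times\overline B_i$. Let $g(t,\cdot)=\mathbf 1_{B_i}e_1$ for $t\in I_i$. We claim that $Pg\ne0$ almost everywhere.

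Fix $t\in I_i$ and write $Pg=g-\nabla\psi$. The function $\psi$ is harmonic in $B_i$ and in the connected set $\Omega\setminus\overline B_i$, so $Pg$ is analytic in both. Suppose that $Pg=0$ outside $B_i$. Then $Pg$ is divergence-free and supported in a ball, so it has zero integral. Also $\psi$ is constant outside $B_i$, so $\nabla\psi$ has zero integral. This contradicts $\int g\ne0$. It follows in turn that $\int_{B_i}e_1\cdot Pg=\|Pg\|^2>0$, so $Pg$ does not vanish identically in $B_i$ either. The claim follows by analyticity.

\smallskip
\noindent\textbf{STEP 3. Switching the force off near the zeros.}
We use Lemma \ref{trunc} with $y_0=v(t_0)$ and with $\varrho(y)=y$ for $|y|\le\|v\|_{L^\infty}+1$. Then $v=\mathcal S(f)$.

For $M,n\ge1$, let $z$ solve
$$z_t+Az=M\cos(nt)Pg,\qquad z(t_0)=0.$$
For fixed $M$, as $n\to\infty$, we have $z\to0$ in $\mathcal C$ by Lemma \ref{trunc}, applied with zero nonlinearity and zero initial state. We also have $Az\to0$ in $L^2(t_0,t_1;H)$. Indeed, the map $Pg\mapsto Az$ is bounded on that space uniformly in $n$. On the dense subspace of functions with values in the span of finitely many eigenfunctions of $A$, the convergence follows from the Riemann--Lebesgue lemma. Fix $n=n(M)$ such that the corresponding $z_M$ satisfies
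\begin{equation}\label{zM}
\|z_M\|_{\mathcal C}+\|Az_M\|_{L^2(t_0,t_1;H)}\le1/M.
\end{equation}

Let $\theta_\delta:\R^d\to[0,1]$ be continuous, equal to $0$ for $|y|\le\delta$ and to $1$ for $|y|\ge2\delta$. By Lemma \ref{trunc} and Schauder's theorem, there is a solution of
$$u_{M,\delta}=\mathcal S(F_{M,\delta}),\qquad F_{M,\delta}=\theta_\delta(u_{M,\delta})f+M\cos(nt)g .$$
Along a sequence $\delta\to0$, the functions $\theta_\delta(u_{M,\delta})$ converge weakly-$*$ to some $\vartheta_M$ with values in $[0,1]$. Consequently,
$$u_{M,\delta}\longrightarrow u_M:=\mathcal S\big(\vartheta_Mf+M\cos(nt)g\big)\quad\text{in }\mathcal C.$$
By uniform convergence, $\vartheta_M=1$ almost everywhere outside $Z_M:=\{u_M=0\}$.

\smallskip
\noindent\textbf{STEP 4. The set $Z_M$ is small.}
The field $y_M=u_M-z_M$ solves
$$\partial_ty_M+Ay_M+P(\varrho(u_M)\cdot\nabla)y_M=P\big(\vartheta_Mf-(\varrho(u_M)\cdot\nabla)z_M\big).$$
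By (W.5) and \eqref{zM}, it is bounded in $W_p$ independently of $M$. The derivatives of a Sobolev function vanish almost everywhere on its zero set. So, almost everywhere on $Z_M$,
$$0=\partial_tu_M=\partial_ty_M-Az_M+M\cos(nt)Pg .$$
This gives $\iint_{Z_M}\cos^2(nt)|Pg|^2\le CM^{-2}$. Hence, for every $\lambda\in(0,1)$,
$$|Z_M|\le|\{|\cos nt|<\lambda\}|+|\{|Pg|<\lambda\}|+CM^{-2}\lambda^{-4}.$$
The first term is at most $C\lambda$, and the second tends to $0$ with $\lambda$ by Step 2. Therefore $|Z_M|\to0$ as $M\to\infty$, and $\vartheta_Mf\to f$ in $L^p$.

Now $y_M=\mathcal S(F_M)$, where
$$F_M=\vartheta_Mf+(\varrho(y_M)\cdot\nabla)y_M-(\varrho(u_M)\cdot\nabla)u_M\longrightarrow f\quad\text{in }L^p.$$
By Lemma \ref{trunc} and \eqref{zM}, both $y_M$ and $u_M$ tend to $v$ in $\mathcal C$.

\smallskip
\noindent\textbf{STEP 5. Conclusion.}
Choose $M$ large and then $\delta$ small. Then $u_{M,\delta}$ is as close to $v$ in $\mathcal C$ as we wish. In particular, it has no zero on the cylinders $\overline I_i\times\overline B_i$. So $F_{M,\delta}$ is supported in a compact subset of $[t_0,t_1]\times\omega$ on which $u_{M,\delta}$ has no zero. Let $S$ be a compact neighborhood of that subset in $[t_0,t_1]\times\omega$ with the same property.

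Approximate $F_{M,\delta}$ in $L^p$ by a force $F\in C_c^\infty((t_0,t_1)\times\omega)^d$ supported in $S$. By Lemma \ref{trunc}, if the approximation is good enough, $\mathcal S(F)$ has no zero on $S$ and is close to $v$ in $\mathcal C$. In particular, $\varrho$ is the identity on its range, so it solves the Navier--Stokes equations. Joined to $v|_{[0,t_0]}$, it is the required admissible solution.
\end{proof}

We also need two statements on additive controls. They are versions of results in \cite{FGIP,CF,FI99}, and they are proved in the appendices. The point of the first one is that the force is smooth.

\begin{prop}\label{local}
Assume (A.1). Let $\bar u$ be a smooth solution of the uncontrolled equations on $[t_1,t_2]\times\overline\Omega$, let $B$ be a ball with $\overline B\subset\Omega$, and let $\lambda>0$. Every state close enough to $\bar u(t_1)$ in $V$ can be steered to $\bar u(t_2)$ by a force $f\in C_c^\infty((t_1,t_2)\times B)^d$, in such a way that $|u-\bar u|<\lambda$ on $\supp f$.
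\end{prop}

\begin{prop}\label{return}
Assume (A.1), (A.2) and (A.4), and let $v_0,v_1\in V\cap C^\infty(\overline\Omega)^d$. For small $\tau>0$, there is a force in $L^2((0,\tau)\times\omega)^d$ that steers $v_0$, in time $\tau$, to a state at distance $O(\tau)$ from $v_1$ in $V$.
\end{prop}

\subsection{Proofs of main results}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ solve \eqref{NSb} with $\alpha\in C_c^\infty((0,T)\times\omega)$. By (W.2), $\alpha u$ is a smooth force, and $u(T)\ne0$ by (W.4). Hence $\Rb(u_0,T)\subset\Ra(u_0,T)\setminus\{0\}$.

Conversely, let $v$ be a strong solution with force $f\in C_c^\infty((0,T)\times\omega)^d$, and suppose that $v(T)\ne0$. Choose $t_1\in(0,T)$ such that $\supp f\subset(0,t_1)\times\omega$. Then $v(t_1)\ne0$, by uniqueness. By (W.3) and continuity, there are a ball $B$ with $\overline B\subset\omega$, a time $t_2\in(t_1,T)$ and $\lambda>0$ such that
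$$|v|\ge\lambda\qquad\text{on }[t_1,t_2]\times\overline B.$$
Lemma \ref{zeros} gives an admissible solution on $[0,t_1]$ whose final state is as close to $v(t_1)$ as we wish. We continue it on $[t_1,t_2]$ by Proposition \ref{local}, with $\bar u=v$, and on $[t_2,T]$ by $v$ itself. The result is an admissible solution on $[0,T]$ that ends at $v(T)$. By \eqref{adm}, $v(T)\in\Rb(u_0,T)$.

Finally, by (W.1) and density, a state reached with a force in $L^2((0,T)\times\omega)^d$ belongs to the closure of $\Ra(u_0,T)$. By Lemma \ref{zeros} and \eqref{adm}, it belongs to the closure of $\Rb(u_0,T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cloc}]
We use no control on $[0,T/2]$, and then apply Proposition \ref{local} on $[T/2,T]$. By (W.1) and (W.2), this gives $\bar u(T)\in\Ra(u_0,T)$ for $u_0$ near $\bar u(0)$. Since $\bar u(0)\ne0$, we may assume $u_0\ne0$ and apply Theorem \ref{T2}.
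\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first use additive controls. After a short free evolution the state is smooth. Proposition \ref{return} brings it close to $0$ before time $T/4$, and Proposition \ref{local}, with $\bar u=0$, brings it to $0$ before time $T/2$.

Let $t_1\in(T/2,T]$ and $v_1\in V\cap C^\infty(\overline\Omega)^d$. We stay at rest until time $t_1-\tau$, and then approach $v_1$ by Proposition \ref{return}. By (W.1), the force may be replaced by a smooth compactly supported one at the price of a small error. Hence $\Ra(u_0,t_1)$ is dense in $V$ for every $t_1\in(T/2,T]$.

To prove (i), let $\bar u$ be defined on $[T',T]$, and choose $t_1$ with $\max\{T',T/2\}<t_1<T$. By density and Proposition \ref{local}, $\bar u(T)\in\Ra(u_0,T)$. Since $\bar u(T)\neq0$, Theorem \ref{T2} gives $\bar u(T)\in\Rb(u_0,T)$.

To prove (ii), note that $\Rb(u_0,T)$ is dense in $V$, by Theorem \ref{T2}. A smooth control is a uniform limit of piecewise static ones supported in $\omega$, so (W.1) completes the proof.
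\end{proof}

\appendix
\section{Local exact controllability by smooth forces}
We prove Proposition \ref{local} by an iteration on shrinking time intervals, a standard device (see \cite{ACU,M}). The linearization at $\bar u$ and its adjoint are
\begin{align}
z_t-\Delta z+(\bar u\cdot\nabla)z+(z\cdot\nabla)\bar u+\nabla q&=f,\label{lin}\\
-\varphi_t-\Delta\varphi-(\bar u\cdot\nabla)\varphi+\textstyle\sum_k\varphi_k\nabla\bar u_k+\nabla\pi&=0,\label{adj}
\end{align}
for divergence-free fields that vanish on $\partial\Omega$. Fix a ball $B_0$ with $\overline B_0\subset B$, and an interval $[s,s+4\tau]\subset[t_1,t_2]$ with $\tau\le1$. We write $K_\tau=\exp(C\tau^{-8})$, where $C$ may increase from line to line but is independent of $s$ and $\tau$.

\smallskip
\noindent\textbf{STEP 1. Observability.}
Let $I=(s+\tau,s+2\tau)$. Every solution of \eqref{adj} on $[s,s+3\tau]$ with final value in $H$ satisfies
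\begin{equation}\label{obs}
\|\varphi(s)\|\le K_\tau\|\varphi\|_{L^2(I;H^1(B_0))}.
\end{equation}
By the energy inequality, it suffices to bound the $L^2$ norm of $\varphi$ over the middle third of $I$ by the right-hand side. We translate $I$ to $(0,\tau)$.

In a bounded domain, this bound is a direct consequence of the Carleman estimate \cite[Theorem 1]{FGIP}, even with $L^2(B_0)$ in place of $H^1(B_0)$. The exponents of the weights there are bounded multiples of $t^{-4}(\tau-t)^{-4}$, and the parameters can be fixed uniformly for $\tau\le1$ when $\bar u$ and $\bar u_t$ are bounded.

On the torus, we use the scalar Carleman estimates \cite{FI,LL}. There are a smooth function $\psi>0$ and constants $C,a_0$ such that, for $a\ge a_0$ and $\theta=a/(t(\tau-t))$,
$$\iint e^{-2\theta\psi}\big(\theta^3|y|^2+\theta|\nabla y|^2\big)\le C\iint e^{-2\theta\psi}|\mathcal Py|^2+C\iint_{I\times B_0}e^{-2\theta\psi}\theta^3|y|^2,$$
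both for $\mathcal P=\partial_t+\Delta$ and for $\mathcal P=\Delta$. The vorticity $\zeta_{ij}=\partial_i\varphi_j-\partial_j\varphi_i$ satisfies
$$|\zeta_t+\Delta\zeta|\le C\big(|\nabla\zeta|+|\nabla\varphi|+|\varphi|\big),\qquad\Delta\varphi_j=\textstyle\sum_i\partial_i\zeta_{ij}.$$
Apply the parabolic estimate to $\zeta$ and the elliptic one to $\varphi$, and add them. Since $\theta\ge4a$, the global terms on the right are absorbed for a fixed large $a$. On the middle third of $I$ we have $\theta\le C\tau^{-2}$, and $\theta^3e^{-2\theta\psi}$ is bounded everywhere. This proves \eqref{obs}.

\smallskip
\noindent\textbf{STEP 2. A smooth approximate control.}
Let $z_0\in V$. By \eqref{obs} and duality, there is $(g^0,g^1)\in L^2(I\times B_0)$, of norm at most $K_\tau\|z_0\|$, such that
$$\langle z_0,\varphi(s)\rangle+\iint\big(g^0\cdot\varphi+g^1:\nabla\varphi\big)=0$$
for all $\varphi$ as in Step 1. Let $0<h\le\frac12\min\{\tau,\dist(B_0,\partial B)\}$. A subscript $h$ denotes space-time convolution with an even mollifier supported in the ball of radius $h$. Put $f=(g^0-\dv g^1)_h$, and let $z$ solve \eqref{lin} with $z(s)=z_0$. Then
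$$\langle z(s+3\tau),\varphi(s+3\tau)\rangle=\iint\big(g^0\cdot(\varphi_h-\varphi)+g^1:\nabla(\varphi_h-\varphi)\big).$$
On $(s,s+\frac52\tau)$, the norm of $\varphi$ in $L^2H^2\cap H^1L^2$ is at most $C\tau^{-1/2}\|\varphi(s+3\tau)\|$. Interpolating between $L^2(B_0)$ and $H^2(B_0)$, we get
$$\|\varphi_h-\varphi\|_{L^2(I;H^1(B_0))}\le Ch^{1/2}\tau^{-1/2}\|\varphi(s+3\tau)\|.$$
Together with parabolic smoothing on $[s+3\tau,s+4\tau]$ and the fact that $1+d\le4$, this gives
\begin{equation}\label{linest}
\|z(s+4\tau)\|_V\le K_\tau h^{1/2}\|z_0\|_V,\qquad\|f\|_{C^j}\le C_jK_\tau h^{-j-3}\|z_0\|_V.
\end{equation}

We have $\|(y\cdot\nabla)y'\|_{L^2L^2}\le C\|y\|_{L^2H^2}\|y'\|_{L^\infty V}$. So, if $\|z_0\|_V+\|f\|_{L^2}$ is small, the nonlinear problem with force $f$ and $u(s)=\bar u(s)+z_0$ has a strong solution on $[s,s+4\tau]$, and
\begin{equation}\label{quad}
\sup_t\|u-\bar u-z\|_V\le C\big(\|z_0\|_V+\|f\|_{L^2}\big)^2,
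\end{equation}
uniformly in $s$ and $\tau$.

\smallskip
\noindent\textbf{STEP 3. Iteration.}
For $n\ge n_0$, with $n_0$ large, put
$$\tau_n=n^{-2},\qquad h_n=\exp(-n^{35/2}),\qquad\varepsilon_n=\exp(-n^{18}).$$
Let $s_{n_0}=(t_1+t_2)/2$ and $s_{n+1}=s_n+4\tau_n$, so that $s_n\to s_\infty<t_2$. If $u(t_1)$ is close enough to $\bar u(t_1)$, free evolution gives $\|u(s_{n_0})-\bar u(s_{n_0})\|_V\le\varepsilon_{n_0}$.

Suppose that the error at time $s_n$ is at most $\varepsilon_n$, and apply the force $f_n$ of Step 2 with $\tau=\tau_n$ and $h=h_n$. We have $K_{\tau_n}=\exp(Cn^{16})$ and $\varepsilon_n/\varepsilon_{n+1}=\exp(O(n^{17}))$. By \eqref{linest} and \eqref{quad}, the error at time $s_{n+1}$ is at most
$$K_{\tau_n}h_n^{1/2}\varepsilon_n+C\big(K_{\tau_n}h_n^{-3}\varepsilon_n\big)^2\le\varepsilon_{n+1}.$$
Moreover, $\sum_n\|f_n\|_{C^j}<\infty$ for every $j$. So $f=\sum_nf_n$ belongs to $C_c^\infty((t_1,t_2)\times B)^d$, and $u=\bar u$ from time $s_\infty$ on.

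As $n_0\to\infty$, the force tends to $0$ in $C^\infty$, and $u-\bar u$ tends to $0$ in the norm of strong solutions. By (W.2) and interpolation, $u-\bar u$ tends to $0$ uniformly on $[(t_1+t_2)/2,t_2]\times\overline\Omega$, which contains $\supp f$. \qed

\section{Approximate controllability by the return method}
We prove Proposition \ref{return}, following the method of \cite{C,CF,FI99}. In Steps 1--3, $\Omega=\T^d$.

\smallskip
\noindent\textbf{STEP 1. A potential flow that visits $\omega$.}
Fix a small ball $B$ with $\overline B\subset\omega$, and let $\mathcal Y=\{Pg:g\in C_c^\infty(B)^d\}$. Each element of $\mathcal Y$ is the sum of a gradient and a field supported in $B$.

At any $x\notin\overline B$, the values of these fields span $\R^d$. Otherwise, there would be $b\ne0$ with $\nabla^2G(x-\cdot)\,b=0$ in $B$, where $G$ is the Green function of the torus. By analyticity, $\nabla^2G\,b$ would vanish away from the origin. This is impossible, since $\nabla^2G$ is invertible near its singularity.

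Consider the group generated by the flows of the fields in $\mathcal Y$. The orbit of a point outside $\overline B$ contains a neighborhood of that point. An orbit that missed $\omega$ would thus be both open and closed. Hence every orbit meets $\omega$.

By compactness, there is a finite partition of unity $(\chi_j)_{j\ge1}$ such that each $\supp\chi_j$ is sent into $\omega$ by an element of the group. We perform each of these motions in turn, pause, and undo it. This gives a smooth field $y(s,\cdot)\in\mathcal Y$, $0\le s\le1$, vanishing near $s=0$ and $s=1$. Its flow satisfies $\Phi_1=\mathrm{id}$, and $\Phi_s(\supp\chi_j)\subset\omega$ for $s$ in some interval $J_j$. Both $y_s+(y\cdot\nabla)y$ and $\Delta y$ are gradients up to fields supported in $B$.

\smallskip
\noindent\textbf{STEP 2. The linearized Euler equations.}
Let $\mathcal Lm=m_s+(y\cdot\nabla)m+\sum_km_k\nabla y_k$. The equation $\mathcal Lm=0$ is the transport of a $1$-form by $\Phi_s$, and $\mathcal L$ maps gradients to gradients. Let $m^{(0)}$ and $m^{(j)}$ solve it with initial values $v_0$ and $\chi_j(v_1-v_0)$. Put
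$$m=m^{(0)}+\sum_j\lambda_j(s)\,m^{(j)},$$
where $\lambda_j$ is smooth and passes from $0$ to $1$ within $J_j$. Then $\mathcal Lm$ is supported in $\omega$, $m(0)=v_0$ and $m(1)=v_1$.

The field $z=Pm$ has the same initial and final values. Since $\nabla y$ is symmetric outside $B$, the field $z_s+(y\cdot\nabla)z+(z\cdot\nabla)y$ is a gradient up to a field supported in $\omega$.

\smallskip
\noindent\textbf{STEP 3. Scaling.}
Let $Y=y+\tau z+\tau r$, where $r$ is divergence-free and solves
$$r_s+(Y\cdot\nabla)r+(r\cdot\nabla)(y+\tau z)-\tau\Delta r+\nabla q=\tau\big(\Delta z-(z\cdot\nabla)z\big),\qquad r(0)=0 .$$
The $H^3$ energy estimate reads
$$\frac{d}{ds}\|r\|_{H^3}\le C\big(1+\tau\|r\|_{H^3}\big)\|r\|_{H^3}+C\tau.$$
So, for small $\tau$, $r$ exists on $[0,1]$ and is $O(\tau)$ in $H^3$. By construction, $Y_s+(Y\cdot\nabla)Y-\tau\Delta Y$ is a gradient up to a smooth field supported in $\omega$. Hence $u(t)=\tau^{-1}Y(t/\tau)$ is a smooth solution of the Navier--Stokes equations with a force supported in $\omega$. It satisfies $u(0)=v_0$ and $u(\tau)=v_1+r(1)$.

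\smallskip
\noindent\textbf{STEP 4. Bounded domains.}
Let $\mathcal N\subset\omega$ be a thin collar of $\partial\Omega$, and let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ near $\Omega\setminus\mathcal N$. Let $U$ be a smooth divergence-free field on $\overline\Omega$ with zero flux through each component of $\partial\Omega$. Set
$$\Theta U=\chi U-\mathcal B(U\cdot\nabla\chi),$$
where $\mathcal B$ is Bogovskii's right inverse of the divergence on each component of $\mathcal N$ \cite[Section III.3]{Ga}. The operator $\Theta$ is bounded in $H^1$. The field $\Theta U$ is smooth, divergence-free, compactly supported in $\Omega$, and equal to $U$ outside $\mathcal N$.

Place $\Omega$ in a large torus. By Steps 1--3, there is a smooth solution $U$ on that torus, with force supported outside $\overline\Omega$, such that $U(0)=\Theta v_0$ and $U(\tau)=\Theta v_1+O(\tau)$. Its flux through each component of $\partial\Omega$ is zero, by the divergence theorem. The field
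$$u=\Theta U+(1-t/\tau)(v_0-\Theta^2v_0)+(t/\tau)(v_1-\Theta^2v_1)$$
is divergence-free, vanishes on $\partial\Omega$, and equals $U$ outside $\mathcal N$. It therefore solves the equations in $\Omega$ with a force in $L^2((0,\tau)\times\omega)^d$. Finally, $u(0)=v_0$ and $u(\tau)=v_1+O(\tau)$ in $V$. \qed

\end{document}
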